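# A short proof of the determinantal presentation of blow-up algebras of specialized Ferrers ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corso, Nagel, Petrović and Yuen proved that the special fiber ring of a specialized Ferrers ideal is defined by the 2-minors of a symmetric matrix with holes, and that it is a normal Cohen–Macaulay Koszul domain. We prove this theorem in full generality, together with their Gröbner basis theorem, in about a page. The key step recovers a standard monomial from its image by sorting the indices and cutting the list in half. Two further sections, not needed for the main theorem, recover their results on vertex decomposability and reduction numbers.

## 1. The theorem and earlier work

Let $K$ be any field. Fix integers
$$0\le\mu_1\le\dots\le\mu_n<\lambda_n\le\dots\le\lambda_1=m,\qquad \mu_i\ge i-1 .$$
They define a *shape*
$$E=\{(i,j): 1\le i\le n,\ \mu_i<j\le\lambda_i\}.$$
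Its elements are called *cells*, and the cell $(i,j)$ lies in row $i$ and column $j$. Every cell has $i\le j$, and every row is an interval. Moreover $E$ is *closed upwards*: if $(k,l)\in E$ and $1\le i\le k$, then $(i,l)\in E$.

The *specialized Ferrers ideal* of $E$ is
$$I=(x_ix_j:(i,j)\in E)\subset R=K[x_1,\dots,x_m].$$
Since $I$ is generated in one degree, its special fiber ring $\bigoplus_d I^d/(x_1,\dots,x_m)I^d$ is the subring
$$F=K[x_ix_j:(i,j)\in E]\subset R,$$
graded so that these generators have degree one. Put $P=K[T_{ij}:(i,j)\in E]$, and define $\pi:P\to F$ by $\pi(T_{ij})=x_ix_j$.

Let $S$ be the partially filled symmetric $m\times m$ matrix with $T_{ij}$ in positions $(i,j)$ and $(j,i)$ for each $(i,j)\in E$. All other positions are empty. A *2-minor* of $S$ is the determinant of a $2\times2$ submatrix whose four positions are all filled. These minors generate an ideal $I_2(S)$, and clearly $I_2(S)\subseteq\ker\pi$.

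As in [CNPY], we use the lexicographic order on $P$ in which $T_{ij}>T_{kl}$ if $i<k$, or if $i=k$ and $j<l$.

**Main Theorem** ([CNPY, Theorems 4.2 and 2.4(b)]). *The 2-minors of $S$ form a Gröbner basis of $\ker\pi$. In particular, $F\cong P/I_2(S)$ as graded algebras. This ring is a normal Cohen–Macaulay domain, and it is Koszul.*

### Earlier proofs

The only proof of the full statement that I know is the one in [CNPY]. It has four stages:

1. Buchberger's criterion is checked by a double induction with many cases (Theorem 2.4).
2. Liaison gives the height and the Cohen–Macaulay property of $I_2(S)$ (Theorem 3.3).
3. A localization argument, using stage 2, shows that $I_2(S)$ is prime (Proposition 3.5).
4. The dimension of $F$ is computed separately, and heights are compared (Proposition 4.1 and Theorem 4.2).

Other arguments cover special cases.

- Ordinary Ferrers ideals, the case $\mu_1\ge n$, are treated by Corso and Nagel [CN]. They also fall under the theorem of Ohsugi and Hibi on bipartite graphs [OH].
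- Lin and Shen [LS] give a concise standard-monomial proof for a class of Ferrers diagrams of any dimension. They use a separate set of variables for each coordinate, so in dimension two their ideals are the ordinary Ferrers ideals.
- If $\mu_i=i-1$ for all $i$, there are no holes along the diagonal, and $S$ is a symmetric ladder of the kind studied by Conca [C].
- A quadratic Gröbner basis for complete graphs is given in [St, Theorem 9.1].

### What is new

The theorem is due to [CNPY]; the contribution here is the proof. Lemmas 1 and 2 below replace all four stages, for every shape and for the original term order. The proof uses no S-polynomials, liaison, localization or dimension count.

Proving a Gröbner basis statement by showing that standard monomials have distinct images is a classical strategy; see [St, Chapter 14] and [LS]. The new ingredient is the recovery rule (1), which handles the holes and the fact that one index may serve both as a row and as a column.

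To pass from the Gröbner basis to the ring properties we use three textbook facts.

- **(F1)** If the toric ideal of an algebra generated by monomials of one degree has a squarefree initial ideal, then the algebra is normal [St, Proposition 13.15].
- **(F2)** A normal $K$-algebra generated by finitely many monomials is Cohen–Macaulay [H].
- **(F3)** A standard graded algebra whose defining ideal has a quadratic Gröbner basis is Koszul [EH, Theorem 6.7].

The original proof also uses (F1) and (F3). Fact (F2) is only a shortcut, since Section 3 proves the Cohen–Macaulay property without it.

## 2. Proof of the Main Theorem

Say that two cells $(i,j)$ and $(k,l)$ with $i<k$ *conflict* if
$$\text{(a)}\quad j<k,\qquad\text{or}\qquad\text{(b)}\quad \mu_k<j<l .$$
Call a monomial of $P$ *standard* if no two of its variables are indexed by conflicting cells.

**Lemma 1.** *If $(i,j)$ and $(k,l)$ conflict, then $T_{ij}T_{kl}$ is the leading term of a 2-minor of $S$.*

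*Proof.* Since $E$ is closed upwards, $(i,l)\in E$.

In case (a) we have $i\le j<k\le l$. Then $(j,l)$ is a cell because it lies above $(k,l)$, and $(i,k)$ is a cell because it lies between $(i,j)$ and $(i,l)$. Rows $i,l$ and columns $j,k$ of $S$ give the minor $T_{ij}T_{kl}-T_{ik}T_{jl}$.

In case (b), $(k,j)$ is a cell. Rows $i,k$ and columns $j,l$ give the minor $T_{ij}T_{kl}-T_{il}T_{kj}$.

In both minors, $T_{ij}$ is strictly larger than the other three entries. ∎

**Lemma 2.** *A standard monomial $u$ is determined by $\pi(u)$.*

*Proof.* Write $\pi(u)=x_{a_1}\cdots x_{a_{2d}}$ with $a_1\le\dots\le a_{2d}$, so that $d=\deg u$. We use induction on $d$, the case $d=0$ being trivial. Let $k$ be the largest row index occurring in $u$, and let $l$ be least such that $T_{kl}$ divides $u$.

Every factor $T_{ij}$ of $u$ satisfies $i\le k\le j$. The second inequality is clear if $i=k$, and it holds for $i<k$ because (a) fails. Hence, counted with multiplicity, the row indices of $u$ are $a_1,\dots,a_d$ and its column indices are $a_{d+1},\dots,a_{2d}$.

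No factor $T_{ij}$ of $u$ satisfies $\mu_k<j<l$. For $i=k$ this is the choice of $l$, and for $i<k$ it holds because (b) fails. Therefore
$$k=a_d,\qquad l=\min\{a_p: p>d,\ a_p>\mu_k\}. \tag{1}$$
So $\pi(u)$ determines the factor $T_{kl}$. Now apply the induction hypothesis to the standard monomial $u/T_{kl}$. ∎

*Proof of the Main Theorem.* Among the monomials with a given image under $\pi$, the smallest is standard, since otherwise Lemma 1 would produce a smaller one. By Lemma 2 it is the only standard one.

Let $0\ne f\in\ker\pi$. The leading monomial of $f$ must cancel under $\pi$, so it has the same image as a smaller monomial. It is therefore not standard, and by Lemma 1 it is divisible by the leading term of a 2-minor.

Thus the 2-minors form a Gröbner basis of $\ker\pi$, and
$$\operatorname{in}(\ker\pi)=(T_{ij}T_{kl} : (i,j)\text{ and }(k,l)\text{ conflict}). \tag{2}$$
Hence $P/I_2(S)\cong F$, which is a domain because $F\subset R$. The ideal (2) is generated by squarefree quadrics, so $F$ is normal, Cohen–Macaulay and Koszul by (F1)–(F3). ∎

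**Example.** Let $\lambda=(5,5,4)$ and $\mu=(1,3,3)$. The image of $T_{12}T_{25}T_{34}$ has the sorted index list $1,2,2\mid 3,4,5$. Rule (1) first selects $T_{24}$, skipping the hole at $(2,3)$. It then selects $T_{25}$ and finally $T_{13}$. So the standard monomial with this image is $T_{13}T_{24}T_{25}$.

The companion statements in [CNPY] follow by changing the shape. The first reduction below is theirs.

**Corollary 3** ([CNPY, Corollaries 4.4 and 4.6]). *The Rees algebra $R[It]$ is isomorphic to the special fiber ring of the shape given by*
$$\lambda^+=(m+1,\lambda_1+1,\dots,\lambda_n+1),\qquad \mu^+=(1,\mu_1+1,\dots,\mu_n+1).$$
*So it is defined by the 2-minors of the corresponding symmetric matrix, and it is a normal Cohen–Macaulay Koszul domain.*

*Proof.* The substitution $x_j\mapsto x_0x_j$, $t\mapsto x_0^{-2}$ is injective on $R[t]$. It maps $R[It]$ onto the algebra generated by $x_0x_1,\dots,x_0x_m$ and the $x_ix_j$ with $(i,j)\in E$. Now increase all indices by one. ∎

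**Corollary 4** ([CNPY, Theorem 2.4(a) and Corollary 3.6]). *The 2-minors of the unsymmetrized tableau $(T_{ij})_{(i,j)\in E}$ form a Gröbner basis, and they define a normal Cohen–Macaulay Koszul domain.*

*Proof.* Add $n$ to every $\lambda_i$ and every $\mu_i$. All row indices of cells are now at most $n$, and all column indices exceed $n$. So a filled $2\times2$ submatrix of the new $S$ lies entirely in the shifted tableau or entirely in its transpose. Apply the Main Theorem. ∎

## 3. The initial complex

Let $\Delta(E)$ be the simplicial complex whose faces are the conflict-free sets of cells. Its Stanley–Reisner ideal is (2).

Recall the recursive definition of a pure *vertex decomposable* complex with facets of size $D$. Either it is a simplex with $D$ vertices, or it has a vertex whose deletion and link are pure vertex decomposable with facets of sizes $D$ and $D-1$ respectively. By induction, a cone over such a complex is again pure vertex decomposable.

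**Proposition 5** ([CNPY, Theorem 3.3 and Proposition 4.1]). *The complex $\Delta(E)$ is pure vertex decomposable with facets of size*
$$D=D(E):=m+\min\{0,\,n-1-\mu_1\}.$$
*Consequently $\dim F=D$ and $\operatorname{ht}I_2(S)=|E|-D$.*

We use the same decomposition as [CNPY], but read it directly from the conflicts.

*Proof.* We use induction on $|E|$. If $n=1$ there are no conflicts, and $\Delta(E)$ is a simplex with $m-\mu_1=D$ vertices. Let $n\ge2$ and $v=(n,\lambda_n)$. Let $s=\lambda_n-\mu_n-1$ be the number of other cells in row $n$.

*The link.* The cells that conflict with $v$ are the $(i,j)$ with $i<n$ and with $j<n$ or $\mu_n<j<\lambda_n$. They include every cell that conflicts with any other cell of row $n$. So the $s$ other cells of row $n$ are cone points of the link.

Delete the columns $j<n$ and $\mu_n<j<\lambda_n$ from the first $n-1$ rows, and move the columns $j\ge\lambda_n$ left by $s$. The result is the shape $E'$ with
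$$\lambda'_i=\lambda_i-s,\qquad \mu'_i=\max\{\mu_i,n-1\}\qquad(1\le i\le n-1).$$
Among the remaining cells, (a) never holds, either before or after the move. Condition (b) says that $j<l$ and $(k,j)$ is a cell, which the move does not affect. Hence the link is the $s$-fold cone over $\Delta(E')$. By induction it is vertex decomposable, with facets of size
$$s+D(E')=m+n-2-\max\{\mu_1,n-1\}=D-1.$$

*The deletion.* This is $\Delta(E\setminus v)$, where $E\setminus v$ is a shape with $n$ rows if $s>0$ and with $n-1$ rows if $s=0$. If $s>0$ or $\mu_1\le n-2$, then $D(E\setminus v)=D$, and we are done by induction.

*The cone case.* It remains to treat $s=0$ and $\mu_1\ge n-1$. Here nothing conflicts with $v$, so $\Delta(E)$ is the cone over the link. ∎

Pure vertex decomposable complexes are shellable [PB], hence Cohen–Macaulay. The Cohen–Macaulay property passes from an initial ideal to the ideal itself [HH, Corollary 3.3.5]. This proves again that $F$ is Cohen–Macaulay, without (F2). The shift used in Corollary 4 gives the same conclusions for the unsymmetrized tableau.

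## 4. Hilbert series and the Dedekind–Mertens-like formulas

Write the Hilbert series of $F$ as $h_E(z)/(1-z)^D$, with $h_E(z)=\sum_q h_qz^q$. The following count takes the place of the iterated sums in [CNPY, Theorem 6.2].

**Proposition 6.** *We have $h_0=1$. For $q\ge1$, the coefficient $h_q$ is the number of pairs of integer sequences*
$$2\le i_1<\dots<i_q\le n,\qquad c_1>\dots>c_q\ge0$$
*such that $c_p<\lambda_{i_p}-\max\{\mu_{i_p},\,i_q-1\}$ for all $p$, and such that $c_q\ge1$ if $i_q\le\mu_1+1$.*

*Proof.* For $q=0$ we count the empty pair. The claim is clear for $n=1$, where $h_E=1$. For $n\ge2$, use the notation of Section 3 and split the standard monomials according to whether $T_{n,\lambda_n}$ divides them. This gives $h_E=h_{E\setminus v}$ in the cone case, and $h_E=h_{E\setminus v}+z\,h_{E'}$ otherwise.

The count obeys the same recursion. The pairs counted for $E$ but not for $E\setminus v$ are those with $i_q=n$ and $c_q=s$. In the cone case there are none. Otherwise, drop $i_q$ and $c_q$, and put $c'_p=c_p-s$. The conditions become
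$$2\le i_1<\dots<i_{q-1}\le n-1,\qquad c'_1>\dots>c'_{q-1}\ge1,\qquad c'_p<\lambda'_{i_p}-\mu'_{i_p}.$$
Since every $\mu'_i\ge n-1$, these are exactly the conditions for $E'$. ∎

Let $J\subseteq I$ be the ideal generated by the diagonal sums
$$\theta_e=\sum_{(i,j)\in E,\ j-i=e}x_ix_j .$$

**Proposition 7** ([CNPY, Theorems 5.1, 5.2, 6.7 and 6.9]). *Consider the following two cases.*

*(i) Ferrers ideals: $\mu_i=n$ and $\lambda_i=n+\nu_i$ for a partition $\nu$ with $n$ positive parts. Put*
$$\rho=\min\bigl(\{n-1\}\cup\{\nu_i+i-3: 2\le i\le n\}\bigr).$$

*(ii) Strongly stable ideals: $\mu_i=i-1$. Put*
$$\rho=\min\bigl(\{n-1\}\cup\{\lfloor(\lambda_i+i)/2\rfloor-1: 2\le i\le n\}\bigr).$$

*In both cases $J$ has $\dim F$ generators, and $JI^r=I^{r+1}$ if and only if $r\ge\rho$. Thus $J$ is a minimal reduction of $I$ with reduction number $\rho$. Moreover $\operatorname{reg}F=\rho$.*

*Proof.* The number of nonempty diagonals is $m-1$ in case (i) and $m$ in case (ii). In both cases it equals $D$.

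We first show that the $\theta_e$ form a system of parameters of $F$. Suppose that all 2-minors and all diagonal sums vanish at a nonzero point $(t_{ij})$ over $\overline K$, and write $t_{ji}=t_{ij}$. Take the largest $e$ for which the diagonal $j-i=e$ has a nonzero entry. Since its sum is zero, it has two nonzero entries $t_{ij}$ and $t_{kl}$, with $i<k$ and $j<l$.

Position $(i,l)$ of $S$ is filled, as $E$ is closed upwards. Position $(k,j)$ is filled as well. In case (i) this is because $n<j<l$. In case (ii) it is because row $k$ of $S$ is filled in columns $1,\dots,\lambda_k$. Hence $t_{il}t_{kj}=t_{ij}t_{kl}\ne0$. But $l-i>e$, a contradiction.

Since $F$ is Cohen–Macaulay, the $\theta_e$ form a regular sequence of linear forms. So $F/(\theta)$ has Hilbert series $h_E$, and $\operatorname{reg}F=\deg h_E$. The ideals $JI^r$ and $I^{r+1}$ are both generated in degree $2r+2$. They are therefore equal exactly when $(F/(\theta))_{r+1}=0$, that is, when $r\ge\deg h_E$. The same argument applies to any linear system of parameters of $F$.

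It remains to compute $\deg h_E$. In Proposition 6 the lower bound for $c_q$ is $\varepsilon=1$ in case (i) and $\varepsilon=0$ in case (ii). The upper bounds for the $c_p$ weakly decrease as the row indices increase. So, for $q\ge1$, we have $h_q>0$ exactly when $q\le n-1$ and the smallest choice
$$i_p=p+1,\qquad c_p=q-p+\varepsilon$$
is allowed. This means that, for $2\le i\le q+1$,
$$q\le\nu_i+i-3\ \ \text{in case (i)},\qquad 2q+2\le\lambda_i+i\ \ \text{in case (ii)}.$$
For $q+2\le i\le n$ these inequalities hold automatically, because $\nu_i\ge1$ and $\lambda_i\ge i$. Hence $\deg h_E=\rho$. ∎

## References

- [C] A. Conca, *Symmetric ladders*, Nagoya Math. J. 136 (1994), 35–56.
- [CN] A. Corso and U. Nagel, *Monomial and toric ideals associated to Ferrers graphs*, Trans. Amer. Math. Soc. 361 (2009), 1371–1395.
- [CNPY] A. Corso, U. Nagel, S. Petrović and C. Yuen, *Blow-up algebras, determinantal ideals, and Dedekind–Mertens-like formulas*, Forum Math. 29 (2017), 799–830; arXiv:1502.03484.
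- [EH] V. Ene and J. Herzog, *Gröbner Bases in Commutative Algebra*, Amer. Math. Soc., 2012.
- [H] M. Hochster, *Rings of invariants of tori, Cohen–Macaulay rings generated by monomials, and polytopes*, Ann. of Math. 96 (1972), 318–337.
- [HH] J. Herzog and T. Hibi, *Monomial Ideals*, Springer, 2011.
- [LS] K.-N. Lin and Y.-H. Shen, *Blowup algebras of $n$-dimensional Ferrers diagrams*, arXiv:2502.01917.
- [OH] H. Ohsugi and T. Hibi, *Koszul bipartite graphs*, Adv. in Appl. Math. 22 (1999), 25–28.
- [PB] J. S. Provan and L. J. Billera, *Decompositions of simplicial complexes related to diameters of convex polyhedra*, Math. Oper. Res. 5 (1980), 576–594.
- [St] B. Sturmfels, *Gröbner Bases and Convex Polytopes*, Amer. Math. Soc., 1996.
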